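\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{R\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\muhom}{\mu\mathrm{hom}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}

\title[Milnor invariants as an obstruction]{Milnor invariants as an obstruction to Legendrian links of standard unknots}
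\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Legendrian link in the standard contact $\R^3$, any two components of which form a split link. We prove that all of its Milnor invariants vanish if every component is a standard Legendrian unknot or, more generally, is Lagrangian slice. This solves Eliashberg's realisation problem, in the negative, for every pairwise split link with a non-zero Milnor invariant. Examples are the iterated Bing doubles of the Hopf link and the closures of all non-trivial pure braids with vanishing linking numbers. If the components only admit graded normal rulings, we show that the triple linking numbers vanish, and that a link with at least three components whose proper sublinks are completely split is homotopically trivial. These results extend Mohnke's theorem on the Borromean rings.
\end{abstract}

\maketitle

\tableofcontents

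\section{Introduction}

\subsection{Motivation}
A topologically trivial Legendrian knot in $(\R^3,\ker(dz-y\,dx))$ has Thurston--Bennequin invariant $\tb\le -1$. By the classification due to Eliashberg--Fraser \cite{EF}, equality holds for a single Legendrian isotopy class, the \emph{standard unknot}. Eliashberg asked whether a given link of topological unknots can be realised by a Legendrian link of standard unknots; see \cite{Mo}. Mohnke showed in the latter article that the answer depends on the link. It is negative for the Borromean rings and for the Whitehead link, and positive for the mirror of the Whitehead link. The problem is therefore to decide which links can be realised. It is the first case of the geography problem for Legendrian links, which asks for the classical invariants that the components can attain simultaneously; see Dalton--Etnyre--Traynor \cite{DET}.

We are concerned with links for which no obstruction can be seen on two components at a time. Call a link \emph{completely split} if its components lie in disjoint smooth balls, and \emph{pairwise split} if each of its two-component sublinks is completely split. Every Brunnian link with at least three components is pairwise split. Freedman--Skora \cite{FS} proved that a pairwise split link of round circles is trivial. The same statement is false for standard Legendrian unknots: as pointed out by Breen--Christian--Wu \cite[Section 4]{BCW}, they form non-trivial Brunnian links with any number of components. Thus some Brunnian links can be realised and others cannot, and one would like a topological property that accounts for the difference.

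\subsection{Results}
The classical invariants of higher order linking are Milnor's $\bar\mu$-invariants \cite{Mi1,Mi2}, which we recall in Section \ref{sec:groups}. Our main result is that each of them is an obstruction. A Legendrian knot is \emph{Lagrangian slice} if it has an exact Lagrangian filling by a disc in the symplectisation. The standard unknot is an example.

\begin{thm}\label{thm:main}
Let $\Lambda\subset\R^3$ be a pairwise split Legendrian link whose components are Lagrangian slice. Then all Milnor invariants of $\Lambda$ vanish, including those with repeated indices. In particular, $\Lambda$ is link homotopic to the unlink.
\end{thm}

The discs filling the different components are not assumed to be disjoint. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, together with the following two consequences.

\begin{cor}\label{cor:tb}
Let $L$ be a pairwise split link of $m$ topological unknots. If $L$ has a non-zero Milnor invariant, then it cannot be realised by standard unknots. More precisely, suppose that at least $s$ components have to be deleted from $L$ before all Milnor invariants vanish. Then every Legendrian representative $\Lambda_1\cup\dots\cup\Lambda_m$ satisfies
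\[ \tb(\Lambda_1)+\dots+\tb(\Lambda_m)\le -m-s. \]
\end{cor}

\begin{cor}\label{cor:braid}
The closure of a pure braid with vanishing linking numbers can be realised by standard unknots if and only if the braid is trivial.
\end{cor}

Part of the obstruction persists for components which are far from being slice. Recall that the existence of a $\Z$-graded normal ruling of the front is a combinatorial condition which is invariant under Legendrian isotopy \cite{PC}. The following result is proven in Section \ref{sec:ruling}.

\begin{thm}\label{thm:ruling}
Let $\Lambda\subset\R^3$ be a Legendrian link with $m\ge3$ components, each of which admits a $\Z$-graded normal ruling.
\begin{itemize}
\item[(i)] If $\Lambda$ is pairwise split, then all of its triple linking numbers $\bar\mu(ijk)$ vanish.
\item[(ii)] If every proper sublink of $\Lambda$ is completely split, then $\Lambda$ is link homotopic to the unlink.
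\end{itemize}
\end{thm}

\begin{rem}
We do not solve the realisation problem for all links. Theorem \ref{thm:main} determines the pairwise split links of standard unknots up to link homotopy, but not up to isotopy, and we do not know whether they are always slice. Section \ref{sec:examples} contains examples, including some that show why the hypotheses are needed.
\end{rem}

\subsection{Previous results and an outline of the proof}
Mohnke's proof uses Rudolph's upper bound \cite{Ru} for $\tb$ in terms of the Kauffman polynomial. Ng \cite{Ng} used the same bound to find the maximal Thurston--Bennequin invariants of two-bridge links. This method requires knowledge of the polynomial of the link in question. To our knowledge, it was not previously known that even a non-zero triple linking number obstructs the realisation of a pairwise split link.

Our argument is modelled on the proof that slice links have vanishing Milnor invariants, which goes back to Stallings \cite{St}. The complement $X$ of $m$ disjoint slice discs has the cohomology of a wedge of $m$ circles. Hence every unipotent representation of the free group on the meridians extends over $X$, and then restricts to the link complement.

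In our situation there is no such space $X$, and we replace it by a sheaf. By work of Shende--Treumann--Zaslow \cite{STZ} and Ng--Rutherford--Shende--Sivek--Zaslow \cite{NRSSZ}, each component $\Lambda_i$ is the microsupport of a sheaf $F_i$ on the plane, which plays the role of a slice disc. We form the distinguished triangle
\[ P\longrightarrow \kk_\Delta\longrightarrow\bigoplus_i F_i\boxtimes\D F_i\longrightarrow P[1] \]
of sheaves on $\R^2\times\R^2$, where $\Delta$ is the diagonal. It turns out that $\Ext^*(P,P)$ is the cohomology of a wedge of $m$ circles, and that microlocalisation along $\Delta$ takes $P$ to the constant sheaf on the link complement. Iterated extensions of $P$ can therefore take the place of unipotent local systems on $X$.

The morphisms between $\kk_\Delta$ and $F\boxtimes\D F$ come from Kashiwara's construction of the characteristic cycle \cite[Section 9.4]{KS}. The computation of $\Ext^*(P,P)$ is parallel to Kuznetsov's computation of the Hochschild cohomology of the orthogonal to an exceptional collection \cite{Ku}.

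\section{Preliminaries}

\subsection{Basics from contact topology}
Write $M=\R^2$ for the $(x,z)$-plane and $p\colon T^*M\to M$ for the projection. The image of a Legendrian link in $M$ is its \emph{front}. We identify $(x,y,z)\in\R^3$ with the ray spanned by $y\,dx-dz\in T^*_{(x,z)}M$. This embeds $\R^3$ as an open contact submanifold of the cosphere bundle $S^*M$. Let
\[ W\cong\R^3\times\R_{>0}\qquad\text{and}\qquad \hL\cong\Lambda\times\R_{>0} \]
be the cones in $T^*M$ over $\R^3$ and over a Legendrian link $\Lambda$, respectively.

The hypotheses of our theorems are invariant under Legendrian isotopy; see \cite{Ch} for the case of fillings. We may thus assume that the given links are real analytic and have generic fronts. The next lemma is well known.

\begin{lem}\label{lem:split}
Let $\Lambda_1\cup\dots\cup\Lambda_n$ be a completely split Legendrian link. After a compactly supported contact isotopy, the front of $\Lambda_i$ lies in the strip $\{|x-i|<1/4\}$ for each $i$.
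\end{lem}
\begin{proof}
Choose disjoint balls $B_i\supset\Lambda_i$ with convex boundaries. By tightness and Giroux's flexibility theorem \cite{Gi}, we may assume that $\partial B_i$ has the characteristic foliation of the unit sphere in $(\R^3,\ker(dz+x\,dy-y\,dx))$. By Eliashberg's classification \cite{El}, a neighbourhood of $B_i$ is then contactomorphic to a neighbourhood of the unit ball. A cut-off of the contact vector field $-x\partial_x-y\partial_y-2z\partial_z$ shrinks $B_i$ into an arbitrarily small neighbourhood of its centre $b_i$. We follow this by a fixed contact isotopy taking each $b_i$ to $(i,0,0)$.
\end{proof}

\subsection{Sheaves, kernels and microlocalisation}
Our reference is \cite{KS}. Fix a field $\kk$. A \emph{sheaf} on a manifold $N$ is an object of the bounded derived category $D(N)$ of sheaves of $\kk$-vector spaces, and \emph{constructible} means $\R$-constructible. We write $\kk_A$ for the constant sheaf on a locally closed set $A$, extended by zero, $\D$ for the Verdier dual, and $\MS$ for the microsupport. We fix orientations throughout, so that the dualising complex of $M$ is $\kk_M[2]$.

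If $B$ is constructible, then Verdier duality gives
\begin{equation}\label{eq:verdier}
\RHom(A,B)\cong R\Gamma_c(A\otimes\D B)^*.
\end{equation}
Together with the K\"unneth formula for $R\Gamma_c$, this shows that
\begin{equation}\label{eq:kunneth}
\RHom(F\boxtimes\D F,\,G\boxtimes\D G)\cong\RHom(F,G)\otimes\RHom(G,F)
\end{equation}
for compactly supported constructible sheaves $F$ and $G$ on $M$.

A \emph{kernel} is a sheaf $K$ on $M\times M$. It acts on $D(M)$ by $K\circ G=Rq_{1!}(K\otimes q_2^{-1}G)$, where $q_1,q_2$ are the projections. Kernels are composed in the same manner, and the unit is $\kk_\Delta$, where $\Delta$ is the image of the diagonal embedding $\delta\colon M\to M\times M$. We have $(F\boxtimes\D F)\circ G\cong F\otimes R\Gamma_c(\D F\otimes G)$. For constructible $F$, it follows from \eqref{eq:verdier} that
\begin{equation}\label{eq:kill}
\RHom(G,F)=0\quad\Longrightarrow\quad(F\boxtimes\D F)\circ G=0.
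\end{equation}

Let $\mu\colon D(M\times M)\to D(T^*M)$ denote Sato's microlocalisation along $\Delta$. It is an exact functor, and we need the following facts about it.
\begin{itemize}
\item[(M1)] We have $\mu(\kk_\Delta)=\kk_{T^*M}$, and there are natural isomorphisms $Rp_*\mu(K)\cong\delta^!K$ and $Rp_!\mu(K)\cong\delta^{-1}K[-2]$; see \cite[Theorem 4.3.2]{KS}.
\item[(M2)] If $F$ is constructible, then $\delta^!(G\boxtimes\D F)\cong\sHom(F,G)$ and $\mu(G\boxtimes\D F)\cong\muhom(F,G)$. The latter sheaf is supported in $\MS(F)\cap\MS(G)$; see \cite[Sections 3.4, 4.4 and 5.4]{KS}.
\item[(M3)] If $F$ is constructible, then $\D\,\muhom(F,F)\cong\muhom(F,F)[2]$; see \cite[Proposition 8.4.14]{KS}.
\end{itemize}

We also use the quantisation of contact isotopies.

\begin{thm}[Guillermou--Kashiwara--Schapira {\cite[Section 3]{GKS}}]\label{thm:gks}
Let $\phi$ be the time-one map of a compactly supported contact isotopy of $\R^3\subset S^*M$. There are mutually inverse kernels $K_\phi$ and $K_\phi^{-1}$ such that $\MS(K_\phi\circ F)=\phi(\MS(F))$ holds outside the zero section for every $F\in D(M)$. If $F$ has compact support, then so does $K_\phi\circ F$.
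\end{thm}

\subsection{Simple sheaves}

\begin{defn}
A \emph{simple sheaf} for a Legendrian knot $\Lambda$ is a compactly supported constructible sheaf $F$ on $M$ such that, outside the zero section, $\MS(F)=\hL$ and the identity of $F$ induces an isomorphism $\kk_{\hL}\cong\muhom(F,F)$.
\end{defn}

The last condition is equivalent to the microstalk of $F$ being one-dimensional; see \cite[Section 7.5]{KS} and \cite[Section 1.4]{Gu}.

\begin{thm}[\cite{NRSSZ}]\label{thm:existence}
Let $\Lambda\subset\R^3$ be a Legendrian knot.
\begin{itemize}
\item[(i)] If $\Lambda$ admits a $\Z$-graded normal ruling, then it has a simple sheaf over every field.
\item[(ii)] If $\Lambda$ is Lagrangian slice, then it has a simple sheaf $F$ over $\kk=\Z_2$ with $\RHom(F,F)=\kk$.
\end{itemize}
\end{thm}

Indeed, the main theorem of \cite{NRSSZ} identifies the category $\mathrm{Aug}_+(\Lambda;\kk)$ of graded augmentations with the category of compactly supported sheaves of microlocal rank one along $\Lambda$. A graded ruling gives a graded augmentation over any field by \cite{Le}. An exact filling $L$ with vanishing Maslov class gives one over $\Z_2$ by \cite{EHK}, and its endomorphism complex has cohomology $H^*(L;\Z_2)$ by Seidel's isomorphism; see \cite{DR} and \cite[Section 5]{NRSSZ}.

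\begin{rem}
For the standard unknot no holomorphic curves are needed. If its front consists of two graphs $g_-\le g_+$ joined at two cusps, one can take $F=\kk_E$ for the contractible set $E=\{g_-(x)<z\le g_+(x)\}$; see \cite{STZ}.
\end{rem}

\begin{lem}\label{lem:orth}
Let $F_1$ and $F_2$ be simple sheaves for the components of a split Legendrian link $\Lambda_1\cup\Lambda_2$. Then $\RHom(F_1,F_2)=0$.
\end{lem}
\begin{proof}
A compactly supported sheaf whose microsupport is $\hL$ outside the zero section is locally constant away from the front of $\Lambda$. Its support hence lies in the convex hull of the front. If $\phi$ is provided by Lemma \ref{lem:split}, then $K_\phi\circ F_1$ and $K_\phi\circ F_2$ therefore have disjoint supports. The claim follows since $K_\phi$ acts by an equivalence.
\end{proof}

\subsection{Group theoretic background}\label{sec:groups}
The lower central series of a group $\pi$ is defined by $\pi_{(1)}=\pi$ and $\pi_{(q+1)}=[\pi,\pi_{(q)}]$. A subset of a nilpotent group generates the group as soon as it generates the abelianisation. A finite-dimensional representation, or local system, is \emph{unipotent} if it is an iterated extension of trivial ones. The image of such a representation is nilpotent.

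Let $\pi$ be the group of an oriented link with $m$ components, let $\Fr$ be the free group on $x_1,\dots,x_m$, and let $f\colon\Fr\to\pi$ send $x_i$ to any meridian of the $i$-th component. The induced map $\Fr\to\pi/\pi_{(q)}$ is onto. Choose a word $w_j\in\Fr$ which represents, modulo $\pi_{(q)}$, the zero-framed longitude belonging to $f(x_j)$. For $r<q$, the \emph{Milnor invariant} $\bar\mu(i_1\dots i_rj)$ is the coefficient of $X_{i_1}\cdots X_{i_r}$ in the Magnus expansion $x_i\mapsto1+X_i$ of $w_j$, taken modulo certain invariants of shorter length \cite{Mi2}. All of these invariants vanish for a completely split link. A link is link homotopic to the unlink if and only if those with distinct indices vanish \cite{Mi1,Mi2}.

\begin{lem}\label{lem:group}
Assume that every unipotent representation $\rho$ of $\Fr$ over $\kk$ is of the form $\tilde\rho\circ f$ for a unipotent representation $\tilde\rho$ of $\pi$. Then $f$ induces isomorphisms $\Fr/\Fr_{(q)}\cong\pi/\pi_{(q)}$ for all $q$, and all Milnor invariants vanish.
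\end{lem}
\begin{proof}
Let $g\in\Fr\setminus\Fr_{(q)}$. There is a unipotent representation $\rho$ of $\Fr/\Fr_{(q)}$ with $\rho(g)\ne1$. In characteristic zero, we use the Magnus expansion modulo terms of degree at least $q$. In characteristic $\ell>0$, we use the regular representation of a finite $\ell$-group quotient in which $g$ survives. Such a quotient exists by \cite{Gr}, since $\Fr/\Fr_{(q)}$ is finitely generated, torsion-free and nilpotent.

The nilpotent group $\tilde\rho(\pi)$ is generated by the images of the elements $f(x_i)$, so it equals $\rho(\Fr)$. Hence $\tilde\rho$ is trivial on $\pi_{(q)}$, and $f(g)\notin\pi_{(q)}$. This proves the first claim.

Since a meridian commutes with its longitude, we get $[x_j,w_j]\in\Fr_{(q)}$. The centraliser of $X_j$ in the free Lie ring consists of the multiples of $X_j$, and the exponent sum of $x_j$ in $w_j$ is zero. It follows that $w_j\in\Fr_{(q-1)}$. As $q$ is arbitrary, all Milnor invariants vanish.
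\end{proof}

\section{The proof of Theorem \ref{thm:main} and its consequences}\label{sec:main}
We first study the kernel $F\boxtimes\D F$ of a single knot. We then assemble these kernels into the object $P$ and compare its self-extensions with the cohomology of the link complement.

\subsection{The kernel of a knot}
Let $F$ be a simple sheaf for a Legendrian knot $\Lambda$, and put $Q=F\boxtimes\D F$. By (M2), and by adjunction together with $\D\D F\cong F$, we have
\begin{align}
\RHom(\kk_\Delta,Q)&\cong\RHom(F,F),\label{eq:in}\\
\RHom(Q,\kk_\Delta)&\cong\RHom(F\otimes\D F,\kk_M)\cong\RHom(F,F)[-2].\label{eq:out}
\end{align}
Let $u\colon\kk_\Delta\to Q$ correspond to the identity of $F$. Simplicity means that $\mu(u)|_W$ is identified with the restriction morphism $\kk_W\to\kk_{\hL}$. Note that $\Hom(\kk_{\hL},\kk_W[2])=H^2_{\hL}(W)$ is spanned by the Thom class of the connected surface $\hL\subset W$.

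\begin{lem}\label{lem:thom}
There is a morphism $v\colon Q\to\kk_\Delta[2]$ for which $\mu(v)|_W$ is a non-zero multiple of the Thom class.
\end{lem}
\begin{proof}
The dualising complex of $T^*M$ is $\kk_{T^*M}[4]$, so (M3) reads
\[ \sHom(\mu(Q),\kk_{T^*M}[2])\cong\mu(Q). \]
The global section $\mu(u)$ of the right-hand side is non-zero on $W$. It corresponds to a morphism $w\colon\mu(Q)\to\kk_{T^*M}[2]$ with $w|_W\ne0$.

It remains to see that $w$ is of the form $\mu(v)$. By Verdier duality on $M$, passing to compactly supported cohomology identifies the morphisms $Q\to\kk_\Delta[2]$ with the linear maps
\[ H^0_c(M;\delta^{-1}Q)\longrightarrow H^0_c(M;\kk_M[2])=\kk. \]
In the same way, the morphisms $\mu(Q)\to\kk_{T^*M}[2]$ are identified with the linear maps
\[ H^2_c(T^*M;\mu(Q))\longrightarrow H^2_c(T^*M;\kk_{T^*M}[2])=\kk. \]
By the natural isomorphism $Rp_!\mu\cong\delta^{-1}[-2]$, the functor $\mu$ induces a bijection between these two sets.
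\end{proof}

The next lemma is only needed in Section \ref{sec:ruling}. It says that first order deformations of $F$ do not change the microlocal monodromy.

\begin{lem}\label{lem:first}
For each $e\colon F\to F[1]$, the morphism $\kk_{\hL}\to\kk_{\hL}[1]$ in $D(\hL)$ obtained by applying $\muhom(F,\cdot\,)|_{\hL}$ is zero.
\end{lem}
\begin{proof}
Let $\dot p$ be the restriction of $p$ to the complement of the zero section. Since $F$ has compact support, we have
\[ H^1_c(M;Rp_*\mu(Q))=\Ext^1(F,F),\qquad H^1_c(M;R\dot p_*\mu(Q))=H^1(\Lambda). \]
The morphism in question is the image of $e$ under the restriction map between these groups. Applying $\mu(v)$ gives a commutative square
\[
\begin{CD}
\Ext^1(F,F) @>>> H^1(\Lambda)\\
@VVV @VVV\\
H^3_c(M) @>>> H^3_c(S^*M).
\end{CD}
\]
By Lemma \ref{lem:thom}, the right vertical arrow is a non-zero multiple of the Gysin map of the circle $\Lambda\subset S^*M$, and so it is an isomorphism. Since $H^3_c(M)=0$, the top arrow vanishes.
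\end{proof}

\subsection{The main construction}
Now let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$ be a Legendrian link with a simple sheaf $F_i$ for each component, and let $Q_i$, $u_i$ and $v_i$ be as above. Put $Q=\bigoplus_iQ_i$ and $u=(u_i)$, and define $P$ by the distinguished triangle
\begin{equation}\label{eq:P}
P\longrightarrow\kk_\Delta\xrightarrow{\ u\ }Q\longrightarrow P[1].
\end{equation}
The open set $\Omega=W\setminus\hL$ is homotopy equivalent to $\R^3\setminus\Lambda$. The linking numbers with the components form a basis $\lambda_1,\dots,\lambda_m$ of $H^1(\Omega)$. Consider the exact functor
\[ \Phi\colon D(M\times M)\to D(\Omega),\qquad\Phi(K)=\mu(K)|_\Omega. \]
By (M2) we have $\Phi(Q)=0$, and hence $\Phi(P)\cong\Phi(\kk_\Delta)$ is the constant sheaf of rank one. We regard $v_i$ as a morphism on $Q$ which vanishes on the summands other than $Q_i$.

\begin{lem}\label{lem:meridian}
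For each $i$ there is a morphism $\theta_i\colon P\to\kk_\Delta[1]$ whose composition with $Q[-1]\to P$ is $v_i[-1]$. For any such morphism, $\Phi(\theta_i)\in H^1(\Omega)$ is a non-zero multiple of $\lambda_i$.
\end{lem}
\begin{proof}
The morphism $\theta_i$ exists because $v_iu$ lies in $\Ext^2(\kk_\Delta,\kk_\Delta)=H^2(M)=0$. The functor $\mu(\cdot)|_W$ takes \eqref{eq:P} to the triangle $\kk_\Omega\to\kk_W\to\kk_{\hL}\to\kk_\Omega[1]$. Applying $\Hom(\cdot,\kk_W)$ to the latter gives the connecting homomorphism
\[ H^1(\Omega)=\Hom(\kk_\Omega,\kk_W[1])\longrightarrow\Hom(\kk_{\hL},\kk_W[2])=H^2_{\hL}(W). \]
It is an isomorphism since $W$ is contractible. Up to sign, it sends $\lambda_i$ to the Thom class of $\hL_i$, and $\Phi(\theta_i)$ to $\mu(v_i)|_W$. We conclude by Lemma \ref{lem:thom}.
\end{proof}

\begin{prop}\label{prop:ext}
Assume that
\begin{equation}\label{eq:hyp}
\RHom(F_i,F_i)=\kk\quad\text{and}\quad\RHom(F_i,F_j)=0\quad\text{for all }i\ne j.
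\end{equation}
Then $\Ext^n(P,P)=0$ for $n\ne0,1$, and $\Phi\colon\Ext^n(P,P)\to H^n(\Omega)$ is an isomorphism for $n=0,1$.
\end{prop}
\begin{proof}
By \eqref{eq:kunneth}, the cohomology of $\RHom(Q,Q)$ has the projections onto the summands $Q_i$ as a basis. By \eqref{eq:in}, that of $\RHom(\kk_\Delta,Q)$ has the basis $u_1,\dots,u_m$. Composition with $u$ is thus an isomorphism from the former to the latter, which means that $\RHom(P,Q)=0$. Consequently, the morphism $P\to\kk_\Delta$ induces
\[ \RHom(P,P)\cong\RHom(P,\kk_\Delta). \]
This identification is compatible with $\Phi$, which takes $P\to\kk_\Delta$ to an isomorphism. In the triangle
\[ \RHom(Q,\kk_\Delta)\longrightarrow\RHom(\kk_\Delta,\kk_\Delta)\longrightarrow\RHom(P,\kk_\Delta) \]
the first term is $\kk^m[-2]$ by \eqref{eq:out}, and the second is $\kk$. Hence $\Ext^*(P,P)$ consists of the multiples of the identity in degree zero and of an $m$-dimensional space in degree one. By Lemma \ref{lem:meridian}, the latter maps onto $H^1(\Omega)\cong\kk^m$.
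\end{proof}

\subsection{Extending unipotent local systems (the proof of Theorem \ref{thm:main})}

\begin{thm}\label{thm:sheaf}
Suppose that the components of a Legendrian link $\Lambda$ have simple sheaves satisfying \eqref{eq:hyp} over some field. Put $\pi=\pi_1(\R^3\setminus\Lambda)$. Then any choice of meridians $f\colon\Fr\to\pi$ induces isomorphisms $\Fr/\Fr_{(q)}\cong\pi/\pi_{(q)}$ for all $q$, and all Milnor invariants of $\Lambda$ vanish.
\end{thm}
\begin{proof}
Let $\Gamma$ be a wedge of $m$ circles, and let $\gamma\colon\Gamma\to\Omega$ induce $f$. The exact functor $\Theta=\gamma^{-1}\Phi$ takes $P$ to $\kk_\Gamma$. By Proposition \ref{prop:ext}, the map $\Ext^n(P,P)\to H^n(\Gamma)$ is an isomorphism for every $n$. If $U$ is an iterated extension of copies of $P$, then the five lemma shows that
\begin{equation}\label{eq:ff}
\Theta\colon\Ext^n(P,U)\longrightarrow\Ext^n(\kk_\Gamma,\Theta(U))
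\end{equation}
is an isomorphism for every $n$ as well.

We claim that each unipotent local system $V$ on $\Gamma$ is isomorphic to $\Theta(U)$ for such a kernel $U$. Choose an exact sequence $0\to V'\to V\to\kk_\Gamma\to0$. By induction on the rank, $V'\cong\Theta(U')$. By \eqref{eq:ff}, the class of the extension is the image of a morphism $P\to U'[1]$. We complete this morphism to a triangle $U'\to U\to P\to U'[1]$ and obtain $\Theta(U)\cong V$.

The sheaf $\Phi(U)$ is an iterated extension of constant sheaves of rank one. It is thus a unipotent local system on $\Omega$, and its pull-back to $\Gamma$ is $V$. Lemma \ref{lem:group} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kk=\Z_2$ and the sheaves given by Theorem \ref{thm:existence}(ii). They satisfy \eqref{eq:hyp} by Lemma \ref{lem:orth}, so Theorem \ref{thm:sheaf} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tb}]
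The components with $\tb=-1$ are standard unknots. By Theorem \ref{thm:main}, they form a sublink with vanishing Milnor invariants. There are thus at least $s$ other components, and each of them has $\tb\le-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:braid}]
The unlink can clearly be realised. Conversely, let $\beta$ be a pure braid with vanishing linking numbers. A pure braid on two strands is determined by its linking number, so the closure of $\beta$ is pairwise split. Its group has the presentation
\[ \pi=\langle x_1,\dots,x_m\mid\beta(x_i)=x_i,\ i=1,\dots,m\rangle, \]
where the generators are meridians and $\beta$ acts on $\Fr$ by the Artin representation. If the closure is realised by standard unknots, then Theorem \ref{thm:sheaf} applies as above, and $\beta(x_i)x_i^{-1}\in\bigcap_q\Fr_{(q)}=\{1\}$. Since the Artin representation is faithful, $\beta$ is trivial.
\end{proof}

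\section{The proof of Theorem \ref{thm:ruling}}\label{sec:ruling}
Part (i) is part (ii) applied to the three-component sublinks. For part (ii) it suffices to show that $\bar\mu(12\dots m)=0$, since the components can be relabelled. Take $\kk=\Q$, and choose simple sheaves $F_i$ by Theorem \ref{thm:existence}(i).

These sheaves may have self-extensions, so Proposition \ref{prop:ext} is not available. Instead, we construct a single kernel which detects $\bar\mu(12\dots m)$, and let it act on $G:=F_m$.

\subsection{A kernel which detects the invariant}
By Lemma \ref{lem:split} we may assume from the outset that, for $i\le m-1$, the front of $\Lambda_i$ lies in the strip $\{|x-i|<1/4\}$. The same then holds for the support of $F_i$. In this section we put $\Omega=W\setminus(\hL_1\cup\dots\cup\hL_{m-1})$ and $\Phi=\mu(\cdot)|_\Omega$. For $i\le m-1$, define $P_i$ by the triangle
\[ P_i\longrightarrow\kk_\Delta\xrightarrow{\ u_i\ }Q_i\longrightarrow P_i[1]. \]

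\begin{lem}\label{lem:tower}
There are kernels $U_0=\kk_\Delta,U_1,\dots,U_{m-1}$ and triangles
\begin{equation}\label{eq:tower}
U_{i-1}\longrightarrow U_i\longrightarrow P_i\longrightarrow U_{i-1}[1]
\end{equation}
with the following property. The sheaves $V_i=\Phi(U_i)$ form a flag $0=V_{-1}\subset V_0\subset\dots\subset V_{m-1}$ of local systems with trivial quotients of rank one, and the extension $V_i/V_{i-2}$ has class $c_i\lambda_i\in H^1(\Omega)$ with $c_i\ne0$ for $1\le i\le m-1$.
\end{lem}
\begin{proof}
Suppose that $U_{i-1}$ has been constructed. Let $r\colon U_{i-1}\to P_{i-1}\to\kk_\Delta$ be the composition, or the identity if $i=1$. Consider the half-planes
\[ H=\{x\ge i-1/3\}\subset O=\{x>i-1/2\}. \]
The kernels $Q_1,\dots,Q_{i-1}$ vanish on $O\times O$. Since $H^1(O)=0$, the restriction of $U_{i-1}$ to $O\times O$ is a direct sum of copies of $\kk_\Delta$, and $r$ has a section there. The support of $Q_i$ is contained in $O\times O$. Hence $v_i$ lifts along $r$ to a morphism $\tilde v\colon Q_i\to U_{i-1}[2]$.

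We claim that $\tilde vu_i=0$. As $\delta^!Q_i$ is supported in $H$, the morphism $u_i$ factors through $\kk_\Delta\to\delta_*\kk_H$. On the other hand,
\[ \RHom(\delta_*\kk_H,U_{i-1})=R\Gamma_H(O;\delta^!U_{i-1})=0, \]
because $\delta^!U_{i-1}$ is constant on $O$, and both $O$ and $O\setminus H$ are contractible. This proves the claim.

It follows that $\tilde v[-1]$ extends along $Q_i[-1]\to P_i$ to a morphism $\tilde\theta\colon P_i\to U_{i-1}[1]$, which we complete to the triangle \eqref{eq:tower}. Since $\Phi(P_i)$ is the constant sheaf of rank one, $V_i$ is a local system containing $V_{i-1}$ with trivial quotient. Up to sign, the class of $V_i/V_{i-2}$ is $\Phi(r[1]\,\tilde\theta)$. The morphism $r[1]\,\tilde\theta$ extends $v_i[-1]$, so Lemma \ref{lem:meridian} for the knot $\Lambda_i$ shows that this class is a non-zero multiple of $\lambda_i$.
\end{proof}

\begin{lem}\label{lem:holonomy}
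If $V_{m-1}$ has trivial holonomy along $\Lambda_m$, then $\bar\mu(12\dots m)=0$.
\end{lem}
\begin{proof}
Choose a basis $e_0,\dots,e_{m-1}$ of a fibre that is adapted to the flag. For $j\le m-1$, the meridian $x_j$ acts by $1+N_j$, where $N_j$ is strictly upper triangular and its $(i-1,i)$ entry is $\pm c_i\delta_{ij}$. Take the longitude word $w_m$ for a large $q$, and set $x_m=1$ in it. The holonomy along $\Lambda_m$ is obtained by substituting $N_j$ for $X_j$ in the Magnus expansion of this word.

Since the proper sublinks are completely split, every non-constant monomial in this expansion contains each of $X_1,\dots,X_{m-1}$. A product of $m$ or more of the matrices $N_j$ is zero, and the only non-zero product of $m-1$ of them is $N_1\cdots N_{m-1}$. The holonomy therefore equals
\[ 1+\bar\mu(12\dots m)\,N_1\cdots N_{m-1}. \]
The claim follows since $\kk=\Q$.
\end{proof}

\subsection{Acting on the last component (the proof of Theorem \ref{thm:ruling})}
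As $m\ge3$, the link is pairwise split. Lemma \ref{lem:orth} and \eqref{eq:kill} give
\begin{equation}\label{eq:QG}
Q_i\circ G=0\quad\text{and}\quad P_i\circ G\cong G\qquad\text{for }i\le m-1.
\end{equation}

\begin{lem}\label{lem:compare}
There is an isomorphism
\[ V_{m-1}|_{\hL_m}\cong\muhom(G,U_{m-1}\circ G)|_{\hL_m}. \]
\end{lem}
\begin{proof}
For any kernel $U$, the morphism $u_m\colon\kk_\Delta\to G\boxtimes\D G$ induces
\[ U=U\circ\kk_\Delta\longrightarrow U\circ(G\boxtimes\D G)\cong(U\circ G)\boxtimes\D G. \]
By (M2), this yields a natural transformation of exact functors
\[ \mu(U)|_{\hL_m}\longrightarrow\muhom(G,U\circ G)|_{\hL_m}. \]
It is an isomorphism for $U=\kk_\Delta$ because $G$ is simple. For $U=Q_i$ with $i\le m-1$, both sides vanish by (M2) and \eqref{eq:QG}. Hence it is an isomorphism for $U_{m-1}$, which is an iterated extension of copies of $\kk_\Delta$ and of the kernels $Q_i[-1]$.
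\end{proof}

\begin{lem}\label{lem:sum}
We have $U_{m-2}\circ G\cong G^{\oplus(m-1)}$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:split} to the completely split link $\Lambda\setminus\Lambda_{m-1}$, and let $K$ be the kernel which Theorem \ref{thm:gks} assigns to the resulting isotopy. There is then an open half-plane $O$ which contains the support of $G'=K\circ G$ and misses the supports of the sheaves $K\circ F_i$ for $i\le m-2$.

For such $i$ and any point $a\in O$, we have
\[ \RHom(K^{-1}\circ\kk_{\{a\}},F_i)=\RHom(\kk_{\{a\}},K\circ F_i)=0. \]
By \eqref{eq:kill}, the kernel $K\circ Q_i\circ K^{-1}$ annihilates $\kk_{\{a\}}$, i.e.\ its restriction to $M\times\{a\}$ is zero. It thus vanishes on $M\times O$.

Consequently, the restriction of $U'=K\circ U_{m-2}\circ K^{-1}$ to $M\times O$ is an iterated extension of $m-1$ copies of $\kk_\Delta$. It is their direct sum, since $H^1(O)=0$. As $G'$ is supported in $O$, we get $U'\circ G'\cong(G')^{\oplus(m-1)}$. It remains to apply $K^{-1}$.
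\end{proof}

We can now finish the proof. Let the triangle \eqref{eq:tower} with $i=m-1$ act on $G$. By \eqref{eq:QG} and Lemma \ref{lem:sum}, the result is a triangle
\[ G^{\oplus(m-1)}\longrightarrow U_{m-1}\circ G\longrightarrow G\xrightarrow{\ e\ }G^{\oplus(m-1)}[1]. \]
By Lemma \ref{lem:first}, the functor $\muhom(G,\cdot\,)|_{\hL_m}$ takes every component of $e$ to zero. It therefore takes $U_{m-1}\circ G$ to a constant sheaf of rank $m$. Lemma \ref{lem:compare} shows that $V_{m-1}$ has trivial holonomy along $\Lambda_m$, and Lemma \ref{lem:holonomy} gives $\bar\mu(12\dots m)=0$. \qed

\section{Examples}\label{sec:examples}

\subsection{Iterated Bing doubles of the Hopf link}
Start with the Hopf link and repeatedly replace a component by its untwisted Bing double. Any link with $m\ge3$ components obtained in this way is Brunnian and has a non-zero Milnor invariant of length $m$; see \cite{Mi1,Co}. The case $m=3$ gives the Borromean rings, and Milnor's chains are further special cases. By Corollary \ref{cor:tb}, none of these links can be realised by standard unknots.

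\subsection{Links with knotted components}
A positive torus knot has a unique Legendrian representative with maximal $\tb$ by \cite{EH}. It is the closure of a positive braid, and switching at all crossings defines a $\Z$-graded normal ruling. Consider a pairwise split link with a non-zero triple linking number whose components are unknots or positive torus knots. By Theorem \ref{thm:ruling}, its components cannot attain their maximal Thurston--Bennequin invariants simultaneously.

\subsection{The role of the hypotheses}
Mohnke \cite{Mo} gives Legendrian Borromean rings with total invariant $\tb=-4$. The conclusion of Theorem \ref{thm:main} can thus fail when a single unknotted component has $\tb=-2$, and the bound in Corollary \ref{cor:tb} is attained. He also realises the mirror of the Whitehead link by standard unknots. This link has linking number zero and $\bar\mu(1122)=\pm1$, so being pairwise split cannot be replaced by the vanishing of the linking numbers. The Hopf link shows that Theorem \ref{thm:ruling}(ii) requires $m\ge3$.

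Finally, the obstruction has no transverse counterpart. The closure of any pure braid is a transverse link whose components are unknots of maximal self-linking number $-1$, in contrast to Corollary \ref{cor:braid}.

\end{document}
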